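\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Str}{\mathbb{S}}
\newcommand{\emp}{\varepsilon}
\newcommand{\Ks}{K^{\sharp}}

\title{Prefix complexity and its chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shen characterized plain Kolmogorov complexity by four functional properties. Taveneaux asked whether prefix complexity $K$ has a similar characterization, and showed that the natural analogues of Shen's axioms fail. We answer the question positively, for both unconditional and conditional complexity, with bounded error. We also determine how far the chain rule goes by itself. Every upper semicomputable solution of the chain rule that does not increase under computation is a multiple of $K$ up to a logarithmic term. Once the unit is fixed, the error is at most proportional to the number of iterations of the busy beaver function needed to pass from the length of the condition to the length of the string. This error cannot be removed: the number of iterations is itself a solution, and it can be combined with $K$.
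\end{abstract}

\tableofcontents

\section{Introduction}

Kolmogorov complexity assigns an amount of information to an individual binary string. Its definition involves a universal machine, but most arguments use only a few of its formal properties, so one may ask whether these properties determine it. For the entropy of a random variable, the corresponding question has well-known answers. Those of Shannon \cite{Shannon} and Faddeev \cite{Faddeev} rest on the chain rule; that of Acz\'el, Forte and Ng \cite{AFN} rests on additivity and subadditivity. Prefix complexity also satisfies a chain rule, with bounded error, and a good part of the calculus of entropies carries over to it for this reason \cite{LBQF}.

In this article we treat that chain rule as a functional equation. We find the exact order of the deviation of its normalized solutions from prefix complexity, and we obtain an axiomatic characterization of the latter.

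\subsection{Complexities and their axiomatic characterization}

Let $\Str$ be the set of binary strings, $|x|$ the length of $x$, and $\emp$ the empty string. A function $A$ with values in $\Nn$ is \emph{upper semicomputable} if the relation $A(x)\le t$ is computably enumerable. Shen \cite{Shen} (see also \cite{Taveneaux}) proved that plain complexity $C$ is, up to a bounded term, the only upper semicomputable function $A:\Str\to\Nn$ such that
\[
A(f(x))\le A(x)+c_f,\qquad A(x)\le |x|+O(1),\qquad \#\{x:A(x)\le n\}=O(2^n),
\]
where $f$ is any partial computable function.

For prefix complexity $K$, the last two properties have classical counterparts \cite{Chaitin}. They say that $A=K$ satisfies
\begin{equation}\label{eq:chaitin}
A(x)\le |x|+A(|x|)+O(1),\qquad
\#\{x\in\{0,1\}^n : A(x)\le n+A(n)-k\}=O(2^{n-k}).
\end{equation}
Taveneaux \cite{Taveneaux} extended Shen's theorem to conditional plain complexity and asked whether there is a similar axiomatic system for $K$. He showed that the natural analogues of Shen's axioms are not sufficient. To our knowledge, no positive answer has been given since.

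The most distinctive property of $K$ is the chain rule of Levin, G\'acs and Chaitin \cite{Gacs,Chaitin},
\begin{equation}\label{eq:chainK}
K(x,y\mid z)=K(x\mid z)+K(y\mid x,K(x\mid z),z)+O(1).
\end{equation}
Plain complexity satisfies it only with a logarithmic error, which makes it a natural candidate for the missing axiom.

\subsection{Solutions of the chain rule}

\begin{defi}\label{def:info}
An \emph{information measure} is a function $A:\Str\times\Str\to\Nn$, written $A(x\mid z)$, such that:
\begin{enumerate}
\item[(I1)] $A$ is upper semicomputable;
\item[(I2)] for all partial computable $f$ and $g$ there is a constant $c$ such that
$A(f(x,z)\mid z)\le A(x\mid g(z))+c$ whenever both sides are defined;
\item[(I3)] $A(x,y\mid z)=A(x\mid z)+A(y\mid x,A(x\mid z),z)+O(1)$.
\end{enumerate}
We write $A(x)$ for $A(x\mid\emp)$. The \emph{rate} of $A$ is $\lambda=\lim_{n\to\infty}\frac1n\max_{|x|=n}A(x)$.
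\end{defi}

The limit always exists and is finite (Section \ref{sec:first}). Note that the definition contains no counting condition and no explicit upper bound.

To state the results we need a prefix version of the busy beaver function, cf.\ \cite{Andreev}. Fix $c_1\in\Nn$ such that $K(n+1)\le n+c_1$ for all $n$, and set
\begin{equation}\label{eq:BD}
B(n)=\max\{k\in\Nn : K(k)\le n+c_1\},\qquad
D(x\mid z)=\min\{j\ge 0 : |x|\le B^j(|z|)\},
\end{equation}
where $B^j$ is the $j$-th iterate of $B$. The function $B$ is nondecreasing, satisfies $B(n)\ge n+1$, and eventually exceeds every total computable function. Hence $D(x\mid\emp)$ tends to infinity more slowly than every computable, nondecreasing, unbounded function of $|x|$.

\begin{theorem}\label{thm:main}
Let $A$ be an information measure of rate $\lambda$. Then
\begin{equation}\label{eq:log}
A(x\mid z)=\lambda K(x\mid z)+O\bigl(\log(K(x\mid z)+2)\bigr).
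\end{equation}
If $\lambda$ is a computable real number, for instance $\lambda=1$, there is a constant $c$ such that
\begin{equation}\label{eq:main}
\lambda K(x\mid z)-c\ \le\ A(x\mid z)\ \le\ \lambda K(x\mid z)+c\,D(x\mid z)+c
\end{equation}
for all $x$ and $z$.
\end{theorem}

Thus $K$ is the least information measure of rate one. Every other one agrees with it, up to a constant, on the pairs with $|x|\le B(|z|)$. Nevertheless, the term $D$ in \eqref{eq:main} is necessary.

\begin{theorem}\label{thm:exotic}
The function $D$ is an information measure of rate $0$. The function
\[
\Ks(x\mid z)=\min\{K(x,j\mid z)+j \ :\ j\ge D(x\mid z)\}
\]
is an information measure of rate $1$, and $\Ks(x\mid z)\ge K(x\mid z)+D(x\mid z)-O(1)$.
\end{theorem}

\subsection{Characterization of prefix complexity}

The function $\Ks$ also satisfies \eqref{eq:chaitin}, see Remark \ref{rem:chaitin}. Adding the chain rule to the classical properties therefore does not answer Taveneaux's question. The answer is to keep Shen's upper bound $|x|+O(1)$, but to require it only on decidable prefix-free sets. It is then enough to retain one consequence of the chain rule, which does not mention conditions.

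\begin{theorem}\label{thm:axioms}
A function $A:\Str\to\Nn$ satisfies $A(x)=K(x)+O(1)$ if and only if:
\begin{enumerate}
\item[(K1)] $A$ is upper semicomputable;
\item[(K2)] for every partial computable $f$, one has $A(f(x))\le A(x)+c_f$ on the domain of $f$;
\item[(K3)] $A(x,y,z)+A(z)\le A(x,z)+A(y,z)+O(1)$;
\item[(K4)] for every decidable prefix-free set $P$, one has $A(x)\le |x|+c_P$ for all $x\in P$;
\item[(K5)] $\max_{|x|=n}A(x)\ge n-o(n)$.
\end{enumerate}
\end{theorem}

Axioms (K1) and (K2) are Shen's, and (K4) and (K5) are weaker than his other two. The only addition is the basic inequality (K3), and it cannot be weakened to subadditivity (Example \ref{ex:subadd}). No further axiom is needed in the conditional case.

\begin{theorem}\label{thm:conditional}
An information measure $A$ satisfies $A(x\mid z)=K(x\mid z)+O(1)$ if and only if the function $x\mapsto A(x)$ satisfies \textup{(K4)} and \textup{(K5)}.
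\end{theorem}

\section{Information measures}

\subsection{Terminology and classical facts}

Logarithms are in base $2$. Natural numbers are identified with their binary expansions. Pairs, tuples and finite lists $[x_1,\dots,x_N]$ are coded by strings in a fixed computable way. Constants in $O(\cdot)$ may depend on $A$ and on fixed computable functions, but not on the strings and numbers that vary.

We fix an optimal prefix machine $U$. For each $z$ the domain of $U(\cdot,z)$ is prefix-free, and $K(x\mid z)$ is the least length of a program $p$ with $U(p,z)=x$. We use the following facts, see \cite{Levin,Gacs,Chaitin} or the book \cite{SUV}.
\begin{enumerate}
\item[(F1)] $K$ is an information measure of rate $1$. Moreover, $K(x\mid z)\le |x|+O(\log(|x|+2))$ and $K(n\mid z)\le 2\log(n+2)+O(1)$.
\item[(F2)] $K(x,K(x\mid z)\mid z)=K(x\mid z)+O(1)$. If $q$ is a shortest program for some string given $z$, then $K(q\mid z)=|q|+O(1)$.
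\item[(F3)] (Coding theorem.) If $\nu(x,z)\ge0$ is lower semicomputable and $\sum_x\nu(x,z)\le1$ for all $z$, then $K(x\mid z)\le-\log\nu(x,z)+O(1)$.
\item[(F4)] For large $n$, at least $2^{n-K(n)-O(1)}$ strings satisfy $K(x)\le n$.
\end{enumerate}

We say that $v$ is obtained from $w$ \emph{with bounded advice} if one of finitely many partial computable functions, fixed in advance, maps $w$ to $v$. By (I2), this implies $A(x\mid w)\le A(x\mid v)+O(1)$ and $A(v\mid z)\le A(w\mid z)+O(1)$ for every information measure $A$. In particular, we may regroup and permute the entries of a tuple.

\subsection{First properties}\label{sec:first}

Let $A$ be an information measure. Taking $x=\emp$ and $g$ constant in (I2) gives $A(h(z)\mid z)=O(1)$ for each partial computable $h$. From (I2) and (I3),
\begin{equation}\label{eq:subadd}
A(y\mid z)-O(1)\le A(x,y\mid z)\le A(x\mid z)+A(y\mid x,z)+O(1)\le A(x\mid z)+A(y\mid z)+O(1).
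\end{equation}
Appending an entry to a list is a computable operation. By induction, there is a constant $c$, independent of $z$, such that
\begin{equation}\label{eq:lists}
A([x_1,\dots,x_N]\mid z)\le \sum_{i=1}^N\bigl(A(x_i\mid z)+c\bigr)+c .
\end{equation}
Applied to lists of bits, this gives $A(x\mid z)=O(|x|+1)$ and $A(n\mid z)=O(\log(n+2))$.

Set $M(n)=\max_{|x|=n}A(x)$. Concatenation is computable, so $M(m+n)\le M(m)+M(n)+O(1)$. By Fekete's lemma, the rate $\lambda=\lim M(n)/n$ exists and is finite.

Finally, put $w=(z,A(z))$. By (I3), $A(v,z)-A(z)=A(v\mid w)+O(1)$ for all $v$. Taking for $v$ the strings $x$, $y$ and $(x,y)$, we see from \eqref{eq:subadd} that $x\mapsto A(x)$ satisfies (K3). It clearly satisfies (K1) and (K2).

\subsection{Kraft's inequality}

No counting axiom is needed, because subadditivity implies Kraft's inequality. The proof passes to long lists, as does the usual proof of McMillan's theorem \cite{Karush}. We state it in a form that also serves for Theorem \ref{thm:axioms}.

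\begin{lem}\label{lem:kraft}
Let $\lambda>0$, and let $A_0:\Str\to\Nn$ satisfy $\max_{|x|=n}A_0(x)\ge\lambda n-o(n)$. Let $G:\Str\to\Rr$ and $c\in\Rr$ be such that:
\begin{enumerate}
\item $G([x_1,\dots,x_N])-\sum_i(G(x_i)+c)$ is bounded above on all lists;
\item for each partial computable $f$, the function $A_0(f(x))-G(x)$ is bounded above on the domain of $f$.
\end{enumerate}
Then $\sum_x2^{-(G(x)+c)/\lambda}\le1$.
\end{lem}

\begin{proof}
Suppose that the sum over a finite set $F$ equals $s>1$. For a probability law $\pi$ on $F$, let $H(\pi)$ be its entropy and $E(\pi)=\sum_x\pi(x)(G(x)+c)$. The law $\pi(x)=s^{-1}2^{-(G(x)+c)/\lambda}$ satisfies $\lambda H(\pi)=E(\pi)+\lambda\log s$. By continuity, there is a law $\pi$ with rational values such that $\lambda H(\pi)>E(\pi)$. We fix it.

Let $N$ range over the multiples of a common denominator of the values of $\pi$. Let $T_N$ be the set of lists of length $N$ in which each $x\in F$ occurs $N\pi(x)$ times. By Stirling's formula,
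\[
n_N:=\lfloor\log\#T_N\rfloor=NH(\pi)+o(N).
\]
Define $f$ on the first $2^{n_N}$ elements of each $T_N$, in lexicographic order, by sending them bijectively and in order to $\{0,1\}^{n_N}$. This is a single partial computable function. The hypotheses give
\[
\lambda n_N-o(N)\le\max_{|x|=n_N}A_0(x)\le\max_{l\in T_N}G(l)+O(1)\le NE(\pi)+O(1).
\]
Dividing by $N$, we obtain $\lambda H(\pi)\le E(\pi)$, a contradiction.
\end{proof}

The conclusion does not involve the upper bounds in the two hypotheses. This makes the next result uniform in the condition.

\begin{prop}\label{prop:lower}
Let $A$ be an information measure of rate $\lambda$, and let $c$ be as in \eqref{eq:lists}.
\begin{enumerate}
\item For every $z$, every nonempty finite set $Y$ contains a string $y$ such that $A(y\mid z)\ge\lambda\log\#Y-c$.
\item If $\lambda$ is computable, then $A(x\mid z)\ge\lambda K(x\mid z)-O(1)$.
\end{enumerate}
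\end{prop}

\begin{proof}
Both claims are trivial if $\lambda=0$. Otherwise, fix $z$ and apply Lemma \ref{lem:kraft} to $A_0=A(\cdot\mid\emp)$ and $G=A(\cdot\mid z)$. The first hypothesis is \eqref{eq:lists}. The second holds because $A(f(x))\le A(z)+A(x\mid z)+O(1)$, by (I2) and \eqref{eq:subadd}. Hence
\[
\sum_x2^{-(A(x\mid z)+c)/\lambda}\le1\qquad\text{for all }z,
\]
which implies the first claim. If $\lambda$ is computable, the summand is lower semicomputable in $(x,z)$, and (F3) gives the second.
\end{proof}

\section{Comparison with prefix complexity}

In Sections \ref{sec:local} and \ref{sec:error}, $A$ is an information measure of rate $\lambda$.

\subsection{Local structure of information measures}\label{sec:local}

We begin with strings of known length. The chain rule shows that some condition makes all of them cheap at once, and semicomputability allows us to find such a condition.

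\begin{lem}\label{lem:fixed}
There is a constant $c_2$ such that $A(x\mid n,t)\le t+O(1)$ whenever $|x|=n$ and $t$ is an integer with $t\ge\lambda n+c_2$.
\end{lem}

\begin{proof}
Set $m(n)=\min_z\max_{|x|=n}A(x\mid z)$. Given any $z$, choose $x\in\{0,1\}^n$ with $A(x\mid z)\ge m(n)$. Then choose $y\in\{0,1\}^n$ with $A(y\mid x,A(x\mid z),z)\ge m(n)$. The pair $(x,y)$ is computed from the concatenation $xy$ by cutting it in half. By (I2) and (I3), $A(xy\mid z)\ge2m(n)-c_2$ for a constant $c_2$. Since $z$ was arbitrary,
\[
m(2n)-c_2\ge2\bigl(m(n)-c_2\bigr).
\]
Iterating, and using $m\le M$, we find $m(n)-c_2\le2^{-k}(M(2^kn)-c_2)$. Letting $k\to\infty$ gives $m(n)\le\lambda n+c_2$.

By (I1), the property ``$A(x\mid z)\le t$ for all $x\in\{0,1\}^n$'' is computably enumerable in $(n,t,z)$. Let $g(n,t)$ be the first $z$ for which it is confirmed. The function $g$ is partial computable, and it is defined when $t\ge\lambda n+c_2$. By (I2), $A(x\mid n,t)\le A(x\mid g(n,t))+O(1)\le t+O(1)$.
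\end{proof}

To pass from strings of fixed length to self-delimiting programs, we pad the program and then subtract the padding with the chain rule.

\begin{prop}\label{prop:local}
Suppose that $\lambda$ is computable, and let $h:\Str\to\Nn$ be partial computable. There is a constant $c_h$ such that $A(x\mid z)\le\lambda K(x\mid z)+c_h$ whenever $h(z)$ is defined and $|x|\le h(z)$.
\end{prop}

\begin{proof}
By (F1), we can compute from $z$ a number $n$ such that $K(x\mid z)\le n$ whenever $|x|\le h(z)$. We can then compute an integer $t$ with $\lambda n+c_2\le t\le\lambda n+O(1)$. By Lemma \ref{lem:fixed} and (I2),
\begin{equation}\label{eq:cube}
A(u\mid z)\le\lambda n+O(1)\qquad\text{for all }u\in\{0,1\}^n.
\end{equation}

Let $p$ be a shortest program for $x$ given $z$, and put $k=|p|\le n$ and $a=A(x\mid z)$. By Proposition \ref{prop:lower}, some $y\in\{0,1\}^{n-k}$ satisfies $A(y\mid x,a,z)\ge\lambda(n-k)-O(1)$. The pair $(x,y)$ can be computed from $py$ and $z$, because $p$ is the only prefix of $py$ in the domain of $U(\cdot,z)$. So (I3), (I2) and \eqref{eq:cube} give
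\[
a+\lambda(n-k)\le A(x,y\mid z)+O(1)\le A(py\mid z)+O(1)\le\lambda n+O(1).
\]
Therefore $a\le\lambda k+O(1)$.
\end{proof}

\begin{remark}\label{rem:chaitin}
Let $\lambda=1$ and $|x|=n$. By (I3) and Propositions \ref{prop:lower} and \ref{prop:local},
\[
A(x)=A(n,x)+O(1)=A(n)+K(x\mid n,A(n))+O(1).
\]
Hence every information measure of rate one satisfies \eqref{eq:chaitin}.
\end{remark}

\subsection{Determination of the error}\label{sec:error}

When the condition gives no bound on $|x|$, we adjoin to $x$ a string $q$ that provides one. The next lemma removes $q$ again without paying for its complexity.

\begin{lem}\label{lem:descent}
Suppose that $\lambda$ is computable and that $A(x,q\mid w)\le\lambda K(x,q\mid w)+t$. Then $a=A(x\mid w)$ satisfies $a\le\lambda K(x,a\mid w)+t+O(1)$.
\end{lem}

\begin{proof}
By (I3) and Proposition \ref{prop:lower}, $A(x,q\mid w)\ge a+\lambda K(q\mid x,a,w)-O(1)$. By \eqref{eq:subadd} for $K$, we have $K(x,q\mid w)\le K(x,a\mid w)+K(q\mid x,a,w)+O(1)$. Substitute both in the hypothesis and cancel $\lambda K(q\mid x,a,w)$.
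\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove \eqref{eq:log}. Let $p$ be a shortest program for $x$ given $z$, and put $n=|p|$ and $t=\lceil\lambda n+c_2\rceil$. By (I2), \eqref{eq:subadd} and Lemma \ref{lem:fixed},
\[
a:=A(x\mid z)\le A(n,t\mid z)+A(p\mid n,t)+O(1)\le\lambda n+O(\log(n+2)).
\]
This suffices if $\lambda=0$. If $\lambda>0$, the set $\{x':A(x'\mid z)\le a\}$ is enumerable given $(a,z)$, and by Proposition \ref{prop:lower} it has at most $2^{(a+c)/\lambda}$ elements. Describing $x$ by $a$ and by its position in the enumeration gives $n\le a/\lambda+O(\log(a+2))$. Since $a=O(n+1)$, \eqref{eq:log} follows.

Now let $\lambda$ be computable. The lower bound in \eqref{eq:main} is Proposition \ref{prop:lower}. For the upper bound, fix $c_0\in\Nn$ such that $K(B(n)\mid w)\le n+c_0$ for all $n$ and $w$. Fix also a computable function $\ell:\Nn\to\Nn$ with $|\ell(k)-\lambda k|\le1$. We show that, for a sufficiently large integer $R$, the following holds for every $j\ge0$:
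\begin{equation}\label{eq:induction}
A(x\mid z,j)\le\lambda K(x\mid z,j)+R(j+1)\qquad\text{whenever }|x|\le B^j(|z|)+c_0 .
\end{equation}
During the induction, the constants in $O(1)$ depend neither on $j$ nor on $R$.

For $j=0$, \eqref{eq:induction} follows from Proposition \ref{prop:local} if $R$ is large. Assume it for $j$. Put $w=(z,j+1)$ and $b=B^{j+1}(|z|)$, and let $|x|\le b+c_0$. Let $q$ be a shortest program for $b$ given $w$, so that $|q|\le B^j(|z|)+c_0$. The conditions $(z,j)$ and $w$ can be computed from each other. The induction hypothesis therefore gives
\[
A(q\mid w)\le\lambda K(q\mid w)+R(j+1)+O(1).
\]
Proposition \ref{prop:local}, applied to the fixed function $h(q,w)=U(q,w)+c_0$, gives
\[
A(x\mid q,w)\le\lambda K(x\mid q,w)+O(1).
\]
By (F2), $K(q\mid w)$ is obtained from $q$ with bounded advice. So \eqref{eq:chainK} reads $K(q\mid w)+K(x\mid q,w)=K(x,q\mid w)+O(1)$. Adding the two inequalities and using \eqref{eq:subadd}, we get
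\[
A(x,q\mid w)\le\lambda K(x,q\mid w)+R(j+1)+O(1).
\]
By Lemma \ref{lem:descent}, the number $a=A(x\mid w)$ satisfies
\begin{equation}\label{eq:selfref}
a\le\lambda K(x,a\mid w)+R(j+1)+O(1).
\end{equation}

Set $k=K(x\mid w)$ and $e=a-\ell(k)-R(j+1)$. It is enough to prove that $e\le R-1$, since then $a\le\lambda k+R(j+2)$. We may suppose $e>0$. Given $w$, which contains $j$, the pair $(x,a)$ can be computed from $(x,k)$, $e$ and $R$. By (F1) and (F2),
\[
K(x,a\mid w)\le k+2\log(e+2)+2\log(R+2)+O(1).
\]
With \eqref{eq:selfref}, this gives $e\le2\lambda\log(e+2)+2\lambda\log(R+2)+O(1)$. Since $2\lambda\log(e+2)\le e/2+O(1)$, we obtain $e\le4\lambda\log(R+2)+O(1)$. This is at most $R-1$ for large $R$, and the induction is complete.

Finally, take $j=D(x\mid z)$. By \eqref{eq:subadd} and \eqref{eq:induction},
\[
A(x\mid z)\le A(j\mid z)+A(x\mid z,j)+O(1)\le\lambda K(x\mid z)+O(j+1).\qedhere
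\]
\end{proof}

\subsection{Exceptional solutions}

We now prove that the error in \eqref{eq:main} occurs. Call $r(x)=D(x\mid\emp)$ the \emph{rank} of $x$.

\begin{lem}\label{lem:rank}
\begin{enumerate}
\item For every $c\in\Nn$ there is $i$ such that $K(k)\le c(n+1)$ implies $k\le B^i(n)$, for all $k,n\in\Nn$.
\item For each partial computable $f$, one has $r(f(x))\le r(x)+O(1)$. Moreover, $r(x,y)=\max(r(x),r(y))+O(1)$.
\item $D(x\mid z)=\max(r(x)-r(z),0)+O(1)=r(x,z)-r(z)+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
By (F1), there is $n_0$ such that $B(n)\ge c(n+1)$ for $n\ge n_0$. Since $B(n)\ge n+1$, it follows that $B^{n_0+1}(n)\ge c(n+1)$ for all $n$. If $K(k)\le c(n+1)$, then $k\le B(c(n+1))\le B^{n_0+2}(n)$. This proves the first claim.

For the second, apply the first to $k=|f(x)|$ and $n=|x|$, and then to $k=|(x,y)|$ and $n=\max(|x|,|y|)$. The lower bound on $r(x,y)$ follows by taking for $f$ the two projections.

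For the third, let $s=r(z)$. If $s=0$, then $z=\emp$ and $D(x\mid z)=r(x)$. Otherwise $B^{s-1}(0)<|z|\le B^s(0)$, so $B^{s-1+j}(0)\le B^j(|z|)\le B^{s+j}(0)$ for all $j$. This gives the first equality, and the second claim gives the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exotic}]
\textbf{The function $D$.} Since $B$ is nondecreasing and lower semicomputable, the set
\[
W=\{(x,z,j): j\ge D(x\mid z)\}
\]
is computably enumerable. This is (I1). By Lemma \ref{lem:rank},
\[
D(f(x,z)\mid z)\le\max(r(x)-r(z),0)+O(1)\le\max(r(x)-r(g(z)),0)+O(1),
\]
which is (I2). For any number $a=O(|x|+1)$ we have $r(a)\le r(x)+O(1)$, and Lemma \ref{lem:rank} gives $D(y\mid x,a,z)=r(x,y,z)-r(x,z)+O(1)$. Hence
\begin{equation}\label{eq:Dchain}
D(x,y\mid z)=D(x\mid z)+D(y\mid x,a,z)+O(1).
\end{equation}
As $D(x\mid z)\le|x|$, this includes (I3). The rate is $0$, because $B(n)\ge2n$ for large $n$.

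\textbf{The function $\Ks$.} It is upper semicomputable, because $K$ is and $W$ is enumerable. Write $d=D(x\mid z)$, $k=K(x,d\mid z)$ and $a=\Ks(x\mid z)$. For $j\ge d$ we have $k\le K(x,j\mid z)+2\log(j-d+2)+O(1)$, so
\begin{equation}\label{eq:gap}
K(x,j\mid z)+j\ge k+d+\tfrac12(j-d)-O(1).
\end{equation}
Consequently
\begin{equation}\label{eq:sharp}
\Ks(x\mid z)=K(x,d\mid z)+d+O(1).
\end{equation}
This implies $K(x\mid z)+d-O(1)\le a\le K(x\mid z)+O(d+1)$. In particular, the rate is $1$ and $a=O(|x|+1)$.

To prove (I2), let $d_0=D(x\mid g(z))$. For a suitable constant $c$ we have $D(f(x,z)\mid z)\le d_0+c$. Hence
\[
\Ks(f(x,z)\mid z)\le K(f(x,z),d_0+c\mid z)+d_0+c\le K(x,d_0\mid g(z))+d_0+O(1),
\]
and we conclude with \eqref{eq:sharp}.

It remains to prove (I3). Given $w=(x,a,z)$, we can search for $j$ such that $(x,z,j)\in W$ and $K(x,j\mid z)+j\le a$. The search terminates, and $j-d=O(1)$ by \eqref{eq:gap}, since $a\le k+d$. Moreover, $k=a-d+O(1)$. Thus $w$ and $(x,d,k,z)$ are obtained from each other with bounded advice.

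Set $e=D(y\mid w)$ and $d'=D(x,y\mid z)$. By \eqref{eq:Dchain}, $d'=d+e+O(1)$. Using \eqref{eq:sharp} and then \eqref{eq:chainK},
\begin{align*}
\Ks(x\mid z)+\Ks(y\mid w)&=K(x,d\mid z)+K(y,e\mid x,d,k,z)+d+e+O(1)\\
&=K(x,y,d,e\mid z)+d'+O(1).
\end{align*}
On the other hand, $\Ks(x,y\mid z)=K(x,y,d'\mid z)+d'+O(1)$. Since $d'=d+e+O(1)$, it suffices to show that $d$ is obtained from $(x,y,z,d')$ with bounded advice.

Let $T$ be the step at which $(x,z,d)$ appears in a fixed enumeration of $W$, and let $n=\max(|x|,|z|)$. As $T$ is computed from $(x,z,d)$ and $d\le n$, we have $K(T)=O(n+1)$. By Lemma \ref{lem:rank}, $T\le B^i(n)$ for a constant $i$. There are two cases.
\begin{itemize}
\item If $r(y)>\max(r(x),r(z))+i$, then $|y|>B^i(n)\ge T$. So $d$ is the least $j$ such that $(x,z,j)$ appears within $|y|$ steps.
\item Otherwise $r(x,y,z)=r(x,z)+O(1)$, and $d=d'+O(1)$.
\end{itemize}
The advice specifies the case and, in the second case, the difference $d-d'$.
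\end{proof}

\section{Axioms for prefix complexity}

\subsection{Unconditional complexity}

Axiom (K4) cannot be applied to the domain of $U$, which is undecidable. We spread the weight of each program over many long codewords, whose length reveals which program was used. The device is related to Solovay's computable upper bounds for $K$ that are tight infinitely often, see \cite{BD}. The basic inequality then allows us to subtract the added length.

\begin{proof}[Proof of Theorem \ref{thm:axioms}]
The function $K$ satisfies (K1)--(K3) by Section \ref{sec:first}, and (K5) by (F1). It satisfies (K4) because the identity map on $P$ is a prefix machine. Axioms (K2)--(K5) are unaffected by a bounded perturbation. As in Shen's theorem, the equivalence is understood within the class of upper semicomputable functions, since an arbitrary bounded perturbation of $K$ need not satisfy (K1).

Conversely, let $A$ satisfy (K1)--(K5). For each $z$, set $G_z(x)=A(x,z)-A(z)$. By (K2) and (K3), appending $x$ to a list increases $G_z$ by at most $G_z(x)+c$, where $c$ does not depend on $z$. By (K2), $A(f(x))-G_z(x)$ is bounded above for fixed $z$ and $f$. Lemma \ref{lem:kraft} applies with $A_0=A$ and $\lambda=1$, and yields
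\begin{equation}\label{eq:marginal}
\sum_x2^{-A(x,z)}\le2^{c-A(z)}\qquad\text{for all }z.
\end{equation}
Take $z=\emp$. By (K1), (K2) and (F3), we obtain $K(x)\le A(x)+O(1)$.

For the opposite inequality, let $p_0,p_1,\dots$ be a computable enumeration, without repetitions, of the domain of $U(\cdot,\emp)$. Set
\[
s_n=\sum_{i<n}2^{-|p_i|}\le1,\qquad L_n=n+\max_{i\le n}|p_i|.
\]
The sequence $L_n$ is computable and strictly increasing, and both $s_n$ and $s_{n+1}$ are multiples of $2^{-L_n}$. Let $P_n$ be the set of strings $u$ of length $L_n$ whose dyadic interval $[0.u,\,0.u+2^{-L_n})$ is contained in $[s_n,s_{n+1})$. Then $\#P_n=2^{L_n-|p_n|}$.

The union $P$ of the sets $P_n$ is prefix-free, since the dyadic intervals are disjoint. It is decidable, since $L_n$ is strictly increasing. For $u\in P_n$, the index $n$ can be computed from $|u|$. Hence (K2) and (K4) give $A(u,n)\le L_n+O(1)$. Restricting the sum in \eqref{eq:marginal} to $P_n$, with $z=n$, we find
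\[
2^{L_n-|p_n|}\,2^{-L_n-O(1)}\le2^{c-A(n)}.
\]
This means that $A(n)\le|p_n|+O(1)$.

Given $x$, choose $n$ such that $p_n$ is a shortest program for $x$. The map $n\mapsto U(p_n,\emp)$ is computable. By (K2), $A(x)\le A(n)+O(1)\le K(x)+O(1)$.
\end{proof}

\subsection{Conditional complexity}

The chain rule recovers $A(x\mid w)$ from unconditional values only if $w$ reveals $A(w)$. For a general condition, we adjoin a short string that reveals two complexities at once. Self-referential constructions of this kind appear in \cite{Gacs,BS}.

\begin{lem}\label{lem:fixedpoint}
There is a computable function $h$ such that, for every $z$, some pair of numbers $q=(k,l)$ with $|q|\le h(z)$ satisfies
\[
K(q,z)=k+O(1),\qquad K(q\mid z)=l+O(1).
\]
\end{lem}

\begin{proof}
Call $q=(k,l)$ \emph{admissible} if $K(q,z)\le k$ and $K(q\mid z)\le l$. By (F1), the pair $(N,N)$ is admissible for $N=4|z|+c$, where $c$ is a large constant. Choose an admissible $q$ with $k+l$ minimal. Then $k+l\le2N$, which gives the computable bound on $|q|$.

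Put $s=k-K(q,z)$, $t=l-K(q\mid z)$ and $u=\lfloor(s+t)/3\rfloor$. The pair $q'=(k-s+u,\,l-t+u)$ is computed from $(q,s,t)$. Hence
\[
K(q',z)\le k-s+O(\log(s+t+2)),\qquad K(q'\mid z)\le l-t+O(\log(s+t+2)).
\]
If $s+t$ exceeds a certain constant, then $q'$ is admissible and has a smaller sum than $q$. So $s+t=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conditional}]
Only sufficiency needs proof. By Section \ref{sec:first} and Theorem \ref{thm:axioms}, $A(x)=K(x)+O(1)$. Thus the rate is $1$, and Proposition \ref{prop:lower} gives $A(x\mid z)\ge K(x\mid z)-O(1)$.

Given $z$, take $q=(k,l)$ as in Lemma \ref{lem:fixedpoint}. Both $A(q,z)$ and $K(q,z)$ equal $k+O(1)$, so they are obtained from $q$ with bounded advice. The chain rules for $A$ and $K$ give
\[
A(x\mid q,z)=A(x,q,z)-A(q,z)+O(1)=K(x,q,z)-K(q,z)+O(1)=K(x\mid q,z)+O(1).
\]
By Proposition \ref{prop:local}, $A(q\mid z)\le K(q\mid z)+O(1)$. The number $K(q\mid z)=l+O(1)$ is also obtained from $q$ with bounded advice. From \eqref{eq:subadd} and \eqref{eq:chainK} we deduce
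\[
A(x,q\mid z)\le K(q\mid z)+K(x\mid q,z)+O(1)=K(x,q\mid z)+O(1).
\]
By Lemma \ref{lem:descent}, $a=A(x\mid z)$ satisfies $a\le K(x,a\mid z)+O(1)$. If $e=a-K(x\mid z)$ is positive, then (F1) and (F2) give $K(x,a\mid z)\le K(x\mid z)+2\log(e+2)+O(1)$. Hence $e\le2\log(e+2)+O(1)$, and $e=O(1)$.
\end{proof}

\subsection{Weaker systems}

None of (K1), (K3), (K4) and (K5) can be dropped from Theorem \ref{thm:axioms}. The other four axioms are satisfied, respectively, by prefix complexity relative to the halting problem, by plain complexity, by $\Ks$, and by the zero function. By Remark \ref{rem:chaitin}, the function $\Ks$ also shows that (K4) cannot be replaced by \eqref{eq:chaitin}. The last example shows that the variable $z$ in (K3) is essential.

\begin{ex}\label{ex:subadd}
We construct a function $A$ that satisfies (K1), (K2), (K4), (K5) and $A(x,y)\le A(x)+A(y)+O(1)$, but for which $A-K$ is unbounded.

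Let $(\varphi_e)$ be a standard numbering of the partial computable functions. Let $P_e$ be the set of strings $u$ such that $\varphi_e$ halts on all strings of length at most $|u|$, accepts $u$, and accepts no proper prefix of $u$. The sets $P_e$ are prefix-free and uniformly enumerable. Each one is decidable, being finite when $\varphi_e$ is not total. Every decidable prefix-free set occurs among them.

Consider terms built from leaves $(e;u)$, with $u\in P_e$ and value $u$, by forming pairs and applying functions $\varphi_e$. The \emph{skeleton} $\sigma$ of a term is the term with the strings $u$ erased. We write it in Polish notation, with the symbols $001^e0$ for a leaf, $011^e0$ for $\varphi_e$, and $1$ for a pair. The skeletons form a prefix-free set. A term whose leaves carry $u_1,\dots,u_m$ has \emph{cost} $2|\sigma|+\sum_i|u_i|$. Let $A(x)$ be the least cost of a term with value $x$.

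Axioms (K1), (K2), (K4) and subadditivity hold by construction. The string $\sigma u_1\cdots u_m$ is a self-delimiting description of the value. So a cheapest term for $x$ satisfies $K(x)\le A(x)-|\sigma|+O(1)$, which gives (K5).

Suppose that $A\le K+O(1)$. Then only finitely many skeletons occur in cheapest terms. The strings $\sigma u_1\cdots u_m$ with these skeletons form a decidable prefix-free set $Q$, and each $x$ has a description in $Q$ of length at most $K(x)+c$, for a constant $c$. The sequence
\[
\beta_n=2^{-n}\,\#\{v\in Q:|v|\le n+c\}
\]
is computable, and it is summable because $Q$ is prefix-free. By (F4), $K(n)\ge-\log\beta_n-O(1)$ for large $n$. So the least large $n$ with $\beta_n\le2^{-k}$ has complexity at least $k-O(1)$. But it is computable from $k$, so its complexity is $O(\log k)$. This is a contradiction.
\end{ex}

\section{Final remarks}

Together with semicomputability and monotonicity under computation, the chain rule forces a normalized information measure to be prefix complexity on every range of lengths that can be computed from the condition. What it leaves free is a bounded charge for each iteration of the busy beaver function. Axiom (K4) removes this freedom, and the proof of Theorem \ref{thm:axioms} uses it for a single set $P$.

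Two questions are not settled here:
\begin{enumerate}
\item the description, up to bounded terms, of all information measures between $K$ and $K+O(D)$;
\item the optimal error in \eqref{eq:log} when the rate is not computable.
\end{enumerate}

\end{document}
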